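# A short proof of the scaling limit of Markov branching processes with growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadoun proved that Markov branching processes with growth, and their genealogical trees, converge after rescaling to self-similar growth-fragmentations. We give one short proof of both theorems. Tightness comes from a one-step union bound for the height and a supermartingale with two weights. No change of measure, many-to-one formula or second scaling limit is needed. The two convergences hold jointly, and Dadoun's additional hypothesis $q^*>\gamma$ for the trees is removed.

## 1. The theorem

**The discrete system.** For all large $m$, let $(p_{m,j})_{j\ge m/2}$ be a probability distribution on the integers. Fix a threshold $M$. At each step, independently, every particle of size $m>M$ is replaced with probability $p_{m,j}$ by a particle of size $j$, together with one of size $m-j$ if $j<m$. Particles of size at most $M$ are *frozen* and remain unchanged.

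Start from one particle of size $n$. Let $\mathbf X^{(n)}(k)$ be the nonincreasing sequence of sizes at time $k$. Let $\mathcal X^{(n)}$ be the genealogical tree, with unit edge lengths, in which a lineage ends when it freezes. Following the larger fragment at each split gives a Markov chain $X^{(n)}$ with kernel $p$, stopped at its freezing time $\zeta^{(n)}$.

**The limit.** Let $(a_n)$ be a positive sequence, regularly varying with index $\gamma>0$. Let $\xi$ be a Lévy process drifting to $-\infty$, with Lévy measure $\Lambda$ and $\mathbb E e^{s\xi(t)}=e^{t\Psi(s)}$. Let $\tau$ be the inverse of $t\mapsto\int_0^t e^{\gamma\xi(r)}dr$, and put $\zeta=\int_0^\infty e^{\gamma\xi(r)}dr<\infty$. Set $Y(t)=e^{\xi(\tau(t))}$ for $t<\zeta$ and $Y(t)=0$ afterwards.

The growth-fragmentation starts with one *cell* of size $1$. A cell born with size $y$ evolves as an independent copy of $yY(y^{-\gamma}\,\cdot)$ and dies on reaching $0$. Each negative jump $-z$ of a cell creates a daughter cell of size $z$.

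Let $\mathbf Y(t)$ be the nonincreasing sequence of sizes at time $t$. To form the tree $\mathcal Y$, take the life interval of each cell, glue its initial point to the point with the same time in its mother's interval, and complete the resulting metric space.

**Hypotheses.** Put
$$\Psi_m(s)=a_m\sum_j p_{m,j}\big[(j/m)^s-1\big],\qquad \kappa_m(s)=\Psi_m(s)+a_m\sum_{j<m}p_{m,j}(1-j/m)^s,$$
$$\kappa(s)=\Psi(s)+\int_{y<0}(1-e^y)^s\,\Lambda(dy).$$
For some $q^*>0$, we make the assumptions of [7].

* **(H1)** $\Psi_m(it)\to\Psi(it)$ for every real $t$.
* **(H2)** $\limsup_m a_m\sum_{j\ge2m}p_{m,j}(j/m)^{q^*}<\infty$.
* **(H3)** Either $\kappa(q^*)<0$, or $\kappa(q^*)=0$ and $\kappa'(q^*)>0$. Moreover, for some $s_0<q^*$,
$$a_m\sum_{j<m}p_{m,j}(1-j/m)^{s_0}\longrightarrow\int_{y<0}(1-e^y)^{s_0}\Lambda(dy).$$

As in [7], the last limit is understood to be finite.

Write $\mathbb D(E)$ for the càdlàg paths $[0,\infty)\to E$ with the $J_1$ topology, and $\ell^{q\downarrow}$ for the nonnegative nonincreasing sequences in $\ell^q$. Write $\mathbb T$ for the compact rooted real trees with the Gromov–Hausdorff metric.

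**Theorem.** *Assume (H1)–(H3). There is $M_0$ such that, for every $M\ge M_0$ and every $q\ge1\vee q^*$,*
$$\left(\Big(\tfrac1n\mathbf X^{(n)}(\lfloor a_nt\rfloor)\Big)_{t\ge0},\ \tfrac1{a_n}\mathcal X^{(n)}\right)\xrightarrow[n\to\infty]{(d)}(\mathbf Y,\mathcal Y)\qquad\text{in }\mathbb D(\ell^{q\downarrow})\times\mathbb T .$$

## 2. Previous work and what is new

Haas and Miermont [8] proved scaling limits for Markov branching trees without growth. Bertoin [1] constructed $\mathbf Y$, and Rembart and Winkel [11] constructed its genealogical tree. Bertoin, Curien and Kortchemski [2] obtained a growth-fragmentation as a limit for random triangulations.

Dadoun [7, Theorems 1 and 2] proved convergence of the first coordinate above under (H1)–(H3), and of the second when also $q^*>\gamma$. I know of no other proof of these statements in this generality.

Bertoin, Curien and Riera [3] later proved invariance principles for Galton–Watson trees with integer types, within a general theory of decorated trees. They allow much more general branching. Their framework rescales distances by a pure power and uses a topology on decorated trees, rather than $\mathbb D(\ell^{q\downarrow})$. The limit trees in the critical case $\min\kappa=0$, which (H3) excludes, were constructed in [6].

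**The contribution here is the shorter proof.** It compares with [7] as follows.

| Task | In [7] | Here |
|---|---|---|
| Height bound | Convergence of a modified cumulant, then a nonlinear Foster-type supermartingale, which needs $q^*>\gamma$ | A scalar recursion from a union bound (Lemma 2) |
| Small particles | A size-biased chain, its scaling limit by an extension of [4] to killed chains, and two many-to-one formulas | The inequality $z^\beta\le\varepsilon^{\beta-\alpha}z^\alpha$ for $z\le\varepsilon$ (Lemma 3) |
| Approximating $\mathbf Y$ and $\mathcal Y$ | Results from [1], [2] and [11] | Fatou's lemma applied to the discrete bound |

Joint convergence and the removal of $q^*>\gamma$ are improvements on [7]. For pure power scalings the tree statement may overlap with [3], and I claim no priority in that case.

Several ideas are borrowed. Superharmonic powers and pruning by birth size appear in [1, 2, 3, 7], and induction over generations in [2, 7]. Comparing two exponents is a familiar device for branching random walks. An inductive bound on height tails, for systems without growth, is in [8].

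Apart from textbook facts, we use one external result. It concerns a single Markov chain, involves no branching, and is also the starting point of [7].

**One-particle limit** (Bertoin and Kortchemski [4, Theorems 2 and 3(i)]). *Assume (H1) and (H2), with $\xi$ drifting to $-\infty$. If $\{1,\dots,M\}$ is accessible from every state, then*
$$\left(\tfrac1m X^{(m)}(\lfloor a_m\,\cdot\rfloor),\ \zeta^{(m)}/a_m\right)\xrightarrow[m\to\infty]{(d)}(Y,\zeta)\qquad\text{in }\mathbb D(\mathbb R)\times\mathbb R.\tag{1}$$

In [4], (H1) is written in the equivalent form of convergence of Lévy–Khintchine characteristics, with a cut-off taken for convenience not to be an atom of $\Lambda$.

## 3. The drift inequality

In one step, a particle of size $m>M$ produces particles whose $s$-th powers have expected sum
$$m^s\big(1+\kappa_m(s)/a_m\big).\tag{2}$$
The following routine consequence of the hypotheses is noted in [7]. We include a proof.

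**Lemma 1.** *There are $0<\alpha<\beta<q^*$, $c>0$ and $M_0$ such that $\kappa(\beta)<0$ and*
$$\kappa_m(\alpha)\le0,\qquad\kappa_m(\beta)\le-c\qquad\text{for all }m>M_0 .$$

*Proof.* By dominated convergence, $\kappa$ is finite and continuous on $(s_0\vee0,q^*]$. By (H3), it is negative just to the left of $q^*$. It therefore suffices to show that $\kappa_m(s)\to\kappa(s)$ for $s_0\vee0<s<q^*$.

Let $\Lambda_m=a_m\sum_jp_{m,j}\delta_{\log(j/m)}$, a measure on $[-\log2,\infty)$. Fix a continuous compactly supported $h$ with $h(y)=y$ near $0$, and let $(\mu,\sigma^2,\Lambda)$ be the corresponding triplet of $\xi$. By the convergence criterion for infinitely divisible laws [9, Theorem VII.2.9], (H1) gives
$$\int h\,d\Lambda_m\to\mu,\qquad\int h^2d\Lambda_m\to\sigma^2+\int h^2d\Lambda,\qquad\int g\,d\Lambda_m\to\int g\,d\Lambda$$
for bounded continuous $g$ vanishing near $0$.

The third limit extends to
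$$g(y)=e^{sy}-1-sh(y)-\tfrac12s^2h(y)^2+(1-e^y)_+^s .$$
Indeed, $g(y)=o\big(h(y)^2+(1-e^y)^{s_0}\mathbf 1_{y<0}\big)$ at $0$, and $g(y)=o(e^{q^*y})$ at $+\infty$. So the second limit, (H3) and (H2) make small neighbourhoods of $0$ and $+\infty$ negligible, uniformly in large $m$. Hence
$$\kappa_m(s)=\int\big(sh+\tfrac12s^2h^2+g\big)\,d\Lambda_m\longrightarrow\kappa(s).\qquad\blacksquare$$

From now on, fix these constants, a threshold $M\ge M_0$ and an exponent $q\ge1\vee q^*$.

## 4. The height

Let $\mathbb P_m$ be the law of the discrete system started from size $m$. Let $H$ be the height of its tree, that is, the first time at which all particles are frozen.

**Lemma 2.** *There is a constant $C$ such that, for all integers $m,r\ge1$,*
$$\mathbb P_m(H>Ca_r)\le(m/r)^\beta .$$

*Proof.* Put
$$\lambda_k=\sup_{m\ge1}m^{-\beta}\,\mathbb P_m(H>k)\le1,\qquad\bar a_r=\max_{m\le r}a_m .$$
Since $\gamma>0$, we have $\bar a_r\sim a_r$ [5, Theorem 1.5.3].

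Consider $m^{-\beta}\mathbb P_m(H>k+1)$. It is zero for $m\le M$, and at most $r^{-\beta}$ for $m\ge r$. For $M<m<r$, a union bound over the particles at time $1$, together with (2), bounds it by $(1-c/a_m)\lambda_k$. Thus, for every $r$,
$$\lambda_{k+1}\le\max\big(r^{-\beta},\ e^{-c/\bar a_r}\lambda_k\big).\tag{3}$$

Let $j_i=\lceil\beta\bar a_{2^i}/c\rceil$ and $k_i=j_1+\dots+j_i$, with $k_0=0$. Applying (3) $j_i$ times with $r=2^i$ gives
$$\lambda_{k_i}\le\max\big(2^{-i\beta},\,e^{-\beta}\lambda_{k_{i-1}}\big).$$
By induction, $\lambda_{k_i}\le2^{-i\beta}$.

Since $j_{i+1}/j_i\to2^\gamma>1$, we have $k_i=O(j_i)$. Given $r$, choose $i$ with $2^{i-1}\le r<2^i$. Then $k_i=O(\bar a_{2r})=O(a_r)$ and $\lambda_{k_i}\le r^{-\beta}$. ∎

Letting $r\to\infty$ shows that $H<\infty$ almost surely. So the discrete trees are finite, and (1) applies.

## 5. Small cells are negligible

We describe the discrete system by cells too. At a split, the fragment of size $j$ continues the cell and the fragment of size $m-j$ starts a daughter. A discrete cell dies when it freezes, and keeps its last size afterwards.

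Let $S_n$ be this cell system started from size $n$, with sizes divided by $n$ and times divided by $a_n$. Let $S_\infty$ be the limiting cell system of Section 1.

In any such system $S$, a cell $u$ has a birth time $b_u$, a death time $d_u$ and a birth size $y_u$. Its size at absolute time $t$ is $Z_u(t)$, with $Z_u(t)=0$ for $t<b_u$. Let $\Phi(S)$ be the pair formed by the ranked size process and the tree. We must prove that $\Phi(S_n)\to\Phi(S_\infty)$ in distribution.

Fix $\varepsilon\in(0,1)$. Call a cell **red** if it or one of its ancestors has birth size at most $\varepsilon$, and **blue** otherwise. Let $S^\varepsilon$ consist of the blue cells, with their paths unchanged. For a red cell $u$, let $\hat u$ be its earliest red ancestor, possibly $u$ itself. Define
$$A_\varepsilon(S)=\sup_{t\ge0}\Big(\sum_{u\text{ red}}Z_u(t)^\beta\Big)^{1/\beta},\qquad B_\varepsilon(S)=\sup_{u\text{ red}}\,(d_u-b_{\hat u}),\qquad R_\varepsilon=A_\varepsilon\vee B_\varepsilon ,$$
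with $\sup\varnothing=0$.

Ranking does not increase $\ell^q$ distances [10, Theorem 3.5], and $\|\cdot\|_q\le\|\cdot\|_\beta$. So the ranked processes of $S$ and $S^\varepsilon$ are within $A_\varepsilon(S)$ in $\ell^q$, uniformly in time. Also, every point of the tree of $S$ is within $B_\varepsilon(S)$ of the blue subtree. Choose a $J_1$ metric bounded by the uniform distance, and the maximum metric on the product. Then
$$\operatorname{dist}\big(\Phi(S),\Phi(S^\varepsilon)\big)\le R_\varepsilon(S).\tag{4}$$

**Lemma 3.** *For every $\delta>0$ there is $K_\delta<\infty$ such that, for all $\varepsilon\in(0,1)$,*
$$\limsup_{n\to\infty}\mathbb P\big(R_\varepsilon(S_n)>\delta\big)\le K_\delta\,\varepsilon^{\beta-\alpha}.$$

*Proof.* Give a cell of current rescaled size $z$ the weight
$$\varepsilon^{\beta-\alpha}z^\alpha\ \text{ if it is blue},\qquad z^\beta\ \text{ if it is red}.$$
Perform each time step in two stages. First let the particles evolve, with daughters inheriting their mother's colour. By (2) and Lemma 1, the total weight does not increase in conditional expectation. Then turn red the blue newborns of size $z\le\varepsilon$. This cannot increase the weight, because $z^\beta\le\varepsilon^{\beta-\alpha}z^\alpha$.

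The total weight is therefore a nonnegative supermartingale started from $\varepsilon^{\beta-\alpha}$. The maximal inequality gives
$$\mathbb P\big(A_\varepsilon(S_n)>\delta\big)\le\delta^{-\beta}\varepsilon^{\beta-\alpha}.$$

Let $F$ be the set of red cells with a blue mother. The total weight is still a supermartingale if these cells are frozen at birth. Hence
$$\mathbb E\sum_{v\in F}y_v^\beta\le\varepsilon^{\beta-\alpha}.$$
Given the blue cells, each $v\in F$ starts a system with law $\mathbb P_{ny_v}$, and $a_nB_\varepsilon(S_n)$ is the largest of their heights. Choose $\theta>0$ with $C\theta^\gamma<\delta$, and put $r=\lceil\theta n\rceil$. For large $n$ we have $Ca_r\le\delta a_n$, so Lemma 2 gives
$$\mathbb P\big(B_\varepsilon(S_n)>\delta\big)\le\mathbb E\sum_{v\in F}(ny_v/r)^\beta\le\theta^{-\beta}\varepsilon^{\beta-\alpha}.$$
Take $K_\delta=\delta^{-\beta}+\theta^{-\beta}$. ∎

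## 6. The blue cells converge

Call $\varepsilon\in(0,1)$ *regular* if almost surely no cell of $S_\infty$ has birth size exactly $\varepsilon$. The birth sizes form a countable family of random variables, so all but countably many $\varepsilon$ are regular. Below, a superscript $n$ marks the data of $S_n$.

**Lemma 4.** *Let $\varepsilon$ be regular. The systems $S_n^\varepsilon$, $n\le\infty$, can be coupled so that almost surely the following hold.*

1. *$S_\infty^\varepsilon$ has a finite family tree $U$, which is also that of $S^\varepsilon_n$ for all large $n$.*
2. *$(b_u^n,d_u^n,y_u^n)\to(b_u,d_u,y_u)$ for every $u\in U$.*
3. *$(Z_u^n)_{u\in U}\to(Z_u)_{u\in U}$ in $\mathbb D(\mathbb R^U)$.*

*In this coupling, $\Phi(S_n^\varepsilon)\to\Phi(S_\infty^\varepsilon)$ almost surely.*

*Proof.* **Finiteness.** We have $\Psi(\beta)\le\kappa(\beta)<0$. By the compensation formula, the $\beta$-th powers of the birth sizes of the first cell's daughters have expected sum
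$$\mathbb E\sum_{t>0}e^{\beta\xi(t-)}\big(1-e^{\Delta\xi(t)}\big)_+^\beta=\frac{\kappa(\beta)-\Psi(\beta)}{-\Psi(\beta)}=:\rho<1 .$$
Summing over generations gives $\mathbb E\sum_uy_u^\beta=1/(1-\rho)$. So $S_\infty^\varepsilon$ is almost surely finite.

**Coupling.** By Skorokhod's representation theorem, realize $\big((X^{(m)})_{m\ge1},Y\big)$ so that (1) holds almost surely. Take an independent copy $\big((X_u^{(m)})_{m\ge1},Y_u\big)$ for each finite word $u$ of positive integers.

Label the first cell by the empty word, and the blue daughters of $u$ by $u1,u2,\dots$ in order of birth. In $S_n^\varepsilon$, a cell $u$ born with integer size $m$ follows $X_u^{(m)}$. In $S^\varepsilon_\infty$, a cell $u$ born with size $y$ follows $yY_u(y^{-\gamma}\,\cdot)$. The birth data of $u$ depend only on the copies attached to its strict ancestors, so every system has the correct law.

**Induction along $U$.** Suppose that $u\in U$ is present in $S_n^\varepsilon$ for large $n$, and that $(b_u^n,y_u^n)\to(b_u,y_u)$. This holds for the first cell. With $m_n=ny^n_u$, regular variation gives $a_{m_n}/a_n\to y_u^\gamma$. The almost sure form of (1), rescaled and shifted to the birth time, then gives
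$$d_u^n\to d_u,\qquad Z_u^n\to Z_u\ \text{ in }\mathbb D(\mathbb R).$$
For the shift, note that $b_u>0$ except for the first cell, where $b_u^n=b_u=0$.

These paths are all constant after a common finite time, and $Z_u$ has no jump equal to $-\varepsilon$. So for large $n$, the paths $Z^n_u$ and $Z_u$ have the same number of jumps below $-\varepsilon$, and the times and sizes of these jumps converge. Thus $u$ has the same blue daughters in both systems, and they satisfy the induction hypothesis. Since $U$ is finite, 1 and 2 follow.

**Joint convergence of the paths.** We use the standard criterion [9, Propositions VI.2.1 and VI.2.2]. Finitely many $J_1$-convergent sequences converge jointly if, at each time $t$ where several limits jump, those jumps are the limits of jumps at common times $t_n\to t$.

The process $Y$ is almost surely continuous at each fixed $t>0$. On $\{t<\zeta\}$, this is the quasi-left-continuity of $\xi$ along the stopping times $\tau(t-1/k)\uparrow\tau(t)$. On $\{t\ge\zeta\}$, it holds because $\xi\to-\infty$.

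Of two distinct cells $u,v$, one, say $v$, is not an ancestor of the other. Then $Y_v$ is independent of $(Z_u,b_v,y_v)$. So almost surely $v$ does not jump, strictly after its birth, at any of the countably many jump times of $Z_u$.

Several coordinates can therefore jump together only at the birth of a cell $v$, and then only $v$ and its mother jump. The times $t_n=b_v^n$ serve for both, since their jumps at $t_n$ are $\pm y_v^n\to\pm y_v$. This proves 3.

**Convergence of $\Phi$.** Ranking is continuous from $\mathbb R_+^U$ to $\ell^{q\downarrow}$, so 3 gives convergence of the ranked processes.

In the tree, the distance between cell $u$ at time $s$ and cell $v$ at time $t$ is
$$s+t-2\min(s,t,b_{u,v}).$$
Here $b_{u,v}$ is the earliest birth time of a cell lying in exactly one of the ancestral lines of $u$ and $v$, endpoints included, and $b_{u,u}=\infty$. Suppose all birth and death times change by at most $\eta$. Matching points of the same cell whose times differ by at most $\eta$ gives a correspondence of distortion at most $4\eta$. So 1 and 2 give Gromov–Hausdorff convergence. ∎

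## 7. Proof of the theorem

We first transfer Lemma 3 to the limit. Let $\eta<\varepsilon$ both be regular, and apply Lemma 4 at level $\eta$. The $\varepsilon$-colours of the cells of $S_n^\eta$ eventually agree with those in $S_\infty^\eta$. Birth and death times converge, and sizes converge at a dense set of times. By right-continuity of the paths,
$$R_\varepsilon(S_\infty^\eta)\le\liminf_nR_\varepsilon(S_n^\eta)\quad\text{almost surely}.$$
Since $R_\varepsilon(S_n^\eta)\le R_\varepsilon(S_n)$, Fatou's lemma and Lemma 3 give
$$\mathbb P\big(R_\varepsilon(S^\eta_\infty)>\delta\big)\le K_\delta\,\varepsilon^{\beta-\alpha}.$$
Every cell of $S_\infty$ belongs to $S_\infty^\eta$ for small enough $\eta$. Letting $\eta\downarrow0$ through regular values, monotone convergence gives
$$\mathbb P\big(R_\varepsilon(S_\infty)>\delta\big)\le K_\delta\,\varepsilon^{\beta-\alpha}.\tag{5}$$

As $R_\varepsilon$ is nondecreasing in $\varepsilon$, it follows that $R_\varepsilon(S_\infty)\to0$ almost surely as $\varepsilon\downarrow0$. So $\mathbf Y$ is a uniform limit of càdlàg $\ell^{q\downarrow}$-valued paths, and the complete space $\mathcal Y$ is totally bounded. In particular, $\Phi(S_\infty)$ is a random element of $\mathbb D(\ell^{q\downarrow})\times\mathbb T$.

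Finally, let $f$ be a $1$-Lipschitz function from this space to $[0,1]$. For regular $\varepsilon$, Lemma 4 gives $\mathbb Ef(\Phi(S_n^\varepsilon))\to\mathbb Ef(\Phi(S^\varepsilon_\infty))$. By (4), Lemma 3 and (5),
$$\limsup_{n\to\infty}\big|\mathbb Ef(\Phi(S_n))-\mathbb Ef(\Phi(S_\infty))\big|\le2\delta+2K_\delta\,\varepsilon^{\beta-\alpha}.$$
Let $\varepsilon\to0$ through regular values, and then let $\delta\to0$. ∎

**Remark.** The condition $q^*>\gamma$ does not follow from (H1)–(H3). For any $\theta>0$, replace $p_{m,\cdot}$ by $(1-m^{-\theta})\delta_m+m^{-\theta}p_{m,\cdot}$ and $a_m$ by $m^\theta a_m$. This leaves all three hypotheses unchanged and replaces $\gamma$ by $\gamma+\theta$.
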